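\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\up}[1]{{#1}^{\uparrow}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\halo}{halo}
\DeclareMathOperator{\dist}{dist}

\title{Dynamic 2-smooth quadtrees:\\ optimal updates and the cost of alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van der Hoog, Khramtcova and L\"offler keep a quadtree in $\R^d$ $2^{d+1}$-smooth in $2^{O(d\log d)}$ worst-case time per update. We reduce the smoothness to $2$ and the time to $2^{O(d)}$ in both versions of their problem.
For a quadtree subject to \emph{split} and \emph{merge} operations we find the exact cost: $(d+2)2^{d-1}$ splits or merges per operation are sufficient and necessary, and the optimal update time is $\Theta(d4^d)$.
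For a point set subject to \emph{insertions} and \emph{deletions} we maintain a $2$-smooth compressed quadtree of linear size in $2^{O(d)}$ worst-case time per update, given a finger. This second structure uses the customary rounding operations on coordinates, and we prove that it has to. On a real RAM without rounding, every deterministic algorithm that explicitly maintains a compressed quadtree, smooth or not, needs $\Omega(\sqrt n)$ time for some insertion.
\end{abstract}

\section{Introduction}

A quadtree decomposes a cube by repeatedly cutting cells into $2^d$ equal parts. It is a basic tool for meshing, point location and proximity problems; see the book by Har-Peled~\cite{H11}. Many algorithms step from a cell to the cells next to it, and this is cheap when adjacent cells have similar sizes.

\paragraph*{Smooth and Dynamic Quadtrees}

A quadtree is \emph{$c$-smooth} if adjacent leaves differ in size by a factor of at most $c$. The standard requirement is $c=2$~\cite{BEG94}, the smallest value that permits a non-uniform subdivision. Moore~\cite{M95} gave tight bounds on the growth of a static quadtree under smoothing. The \emph{minimal} $2$-smooth refinement is unstable, since one split can force arbitrarily many others. Bennett and Yap~\cite{BY17} maintain it with at most $2^d(d+1)!$ amortized splits per operation, in a model where any leaf of the refinement may be split.

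Worst-case bounds were first pursued by L\"offler, Simons and Strash~\cite{LSS13}. Van der Hoog, Khramtcova and L\"offler~\cite{HKL18} obtained them in all dimensions by surrounding the user's tree with $d$ layers of progressively less smooth cells. Their refinement is $2^{d+1}$-smooth and is updated in $O((2d)^d)$ time.

A quadtree that stores $n$ points needs \emph{compression} to have size $O(n)$. For this case~\cite{HKL18} states an update time of $O(d^2(6d)^d)$, given a pointer (\emph{finger}) to the cell that contains the point. Compression raises the issue of \emph{alignment}. The usual way to find a tiny cell of the grid is to round coordinates~\cite{EGS08,H11}, and~\cite{HKL18} proposes to avoid rounding by rebuilding misaligned components in the background. De Berg, Conradi, van der Hoog and Rotenberg~\cite{BCHR26} report that this was later corrected by restricting the compressed links~\cite[Section~7.7]{H22}, and that none of the constructions they survey achieves sublinear worst-case insertion time on arbitrary real input. They prove a linear amortized lower bound for trees whose compressed children must be smallest bounding squares. They also achieve $O(\log n)$ update time without rounding, for a non-smooth variant whose cells may protrude from their parents.

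\paragraph*{Contribution}

We prove three results; see also Table~\ref{tab:operations}.

In Sections~\ref{sec:static} and~\ref{sec:dynamic} we settle the uncompressed problem. A $2$-smooth refinement can be maintained with $(d+2)2^{d-1}$ splits or merges per operation in the worst case, and no smaller number suffices even on average. For every larger constant smoothness the exact answer is $2^d$. We also find the exact answer when cells that meet in lower-dimensional faces count as adjacent (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The idea is to give up minimality: each split of the user immediately pays for all the cells one level higher that could ever be needed because of it. Bounding the effect of smoothing by a layer of surrounding cells is familiar from static algorithms~\cite{M95,SSB08}, and constants of this kind, such as $8$ in the plane and $3^d$ for vertex adjacency, go back to Moore's static analysis. Our point is that they can be met in every single operation.

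In Section~\ref{sec:compression} we maintain a $2$-smooth compressed quadtree of a point set in $2^{O(d)}$ worst-case time per update (Theorem~\ref{thm:points}). Smoothness holds for vertex adjacency and across components, the tree depends only on the current point set, and one finger suffices. The difficulty is that two close points can lie in different cells on arbitrarily many levels. We therefore base the tree on cubes centered at grid \emph{vertices}. These behave like a Gray code: above the scale of their distance, two points are separated on only $O(d)$ levels.

Theorem~\ref{thm:points} uses rounding, which~\cite{HKL18} set out to avoid. In Section~\ref{sec:alignment} we show that it cannot be avoided if points know their leaves and cells know their parents and coordinates. Without rounding, some insertion takes $\Omega(\sqrt n)$ time (Theorem~\ref{thm:align}). In contrast to the lower bound of~\cite{BCHR26}, ours lets the algorithm choose the position and size of compressed children.

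\paragraph*{Implications}

Algorithms that assume the standard $2:1$ condition can run unchanged on our trees, and can walk between adjacent leaves in worst-case constant time while the tree is being updated. Section~\ref{sec:applications} gives the details.

\section{Preliminaries.}
\label{sec:preliminaries}

All cubes are axis-parallel products of half-open intervals $[a,b)$. The \textbf{size} $|C|$ of a cube is its side length, and distances are in the maximum norm. The \textbf{orthants} of $C$ are the $2^d$ cubes of size $|C|/2$ that partition it. Except in Section~\ref{sec:alignment} the root is $R=[0,1)^d$, and all cells are \textbf{dyadic}: they arise from $R$ by repeatedly taking orthants. For a dyadic cube $C\ne R$, let $\up C$ be the dyadic cube of which $C$ is an orthant.

\begin{definition}[Quadtree]
An \textbf{uncompressed quadtree} is given by a finite set of dyadic cubes, its \textbf{split} cells, that is closed under $C\mapsto\up C$. Its \textbf{cells} are $R$ and the orthants of split cells. The cells that are not split are \textbf{leaves}. A quadtree $T^*$ \textbf{refines} $T$ if it splits every split cell of $T$.
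\end{definition}

\begin{definition}[Neighbor, smooth]
Let $1\le k\le d$. Two disjoint cubes are \textbf{$k$-neighbors} if their closures meet in a set of dimension at least $d-k$. They \textbf{touch} if they are $d$-neighbors. For $j\ge1$, a cell $C$ is \textbf{$2^j$-smooth for $k$-neighbors} if every leaf that is a $k$-neighbor of $C$ has size at most $2^j|C|$. A quadtree has this property if all its cells do.
\end{definition}

The notion in~\cite{BY17,HKL18} is $k=1$; larger $k$ is more demanding.

\begin{definition}[Compression]
\label{def:compression}
Fix a constant $\alpha\ge2$. An \textbf{$\alpha$-compressed quadtree} is a rooted tree of cubes in which each cell $C$ is a leaf, is split into its orthants, or is \textbf{compressed}. The children of a compressed cell $C$ are disjoint subcubes of $C$ of a common size $t\le|C|/\alpha$ that together fit in a cube of size $\min\{12t,|C|/2\}$. The tree \textbf{stores} $P$ if every point of $P$ lies in a leaf and no leaf contains two.
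\end{definition}

The usual definition, with a single child, is a special case. The additional children play the role of the \emph{supporting roots} of~\cite{HKL18}: they provide neighbors for the top of a component. The \textbf{expansion} of a dyadic compressed quadtree $T$ is the uncompressed quadtree that splits every dyadic cube properly containing a cell of $T$. Leaves of $T$ are leaves of the expansion.

\begin{definition}
\label{def:smoothcomp}
A dyadic compressed quadtree $T$ is \textbf{$2$-smooth} if
\begin{itemize}
\item[(S1)] every dyadic cube that touches a split cell of its own size is a cell, and
\item[(S2)] every cell of $T$ is $2$-smooth for $d$-neighbors in the expansion of $T$.
\end{itemize}
\end{definition}

\subsection{Quadtree operations and queries}

A \textbf{split} gives a leaf its $2^d$ children, and a \textbf{merge} is the inverse. An \textbf{insertion} of a point $p$ comes with a \textbf{finger}, a pointer to the smallest cell of the maintained tree that contains $p$. A \textbf{deletion} comes with a pointer to the point. A compressed quadtree is stored \textbf{explicitly} if every cell is a record holding its coordinates and a pointer to its parent, and every point has a permanent record with a pointer to its leaf. Any further information is allowed.

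Our algorithms run on a pointer machine with real arithmetic. In Section~\ref{sec:compression} only, we also assume two \textbf{rounding operations} that take $O(d)$ time, as is customary for compressed quadtrees~\cite{EGS08,H11}. The first returns the smallest dyadic cube that contains a given point and has at least a given size. The second returns the \textbf{join} $A\vee B$, the smallest dyadic cube that contains two given dyadic cubes.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{Stated in~\cite{HKL18}} & \textbf{This paper}\\ \hline
Smoothness & $2^{d+1}$ & $2$\\ \hline
Split or merge, uncompressed & $O((2d)^d)$ & $\Theta(d4^d)$\\ \hline
Point update, with rounding & $O(d^2(6d)^d)$ & $2^{O(d)}$\\ \hline
Point update, without rounding & $O(32^d+d^2(6d)^d)$ & $\Omega(\sqrt n)$ if explicit\\ \hline
\end{tabular}
\caption{Smoothness and worst-case update times for constant $\alpha$, given a finger.}
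\label{tab:operations}
\end{table}

\section{Static non-compressed smooth quadtrees.}
\label{sec:static}

We first express smoothness in terms of split cells alone.

\begin{lemma}
\label{lem:criterion}
An uncompressed quadtree is $2^j$-smooth for $k$-neighbors if and only if the following holds. For every split cell $C$ and every dyadic $k$-neighbor $C'$ of the same size, the dyadic cube of size $2^j|C|$ that contains $C'$, if there is one, is split.
\end{lemma}

\begin{proof}
If that cube is not split, it lies in a leaf $L$ with $|L|\ge2^j|C|$. This leaf is disjoint from $C$ and is a $k$-neighbor of a child of $C$, which is therefore not $2^j$-smooth. Conversely, let a leaf $L$ be a $k$-neighbor of a cell $G$ with $|L|\ge2^{j+1}|G|$. The split cell $C=\up G$ is disjoint from $L$, so $L$ contains a $k$-neighbor $C'$ of $C$ of size $|C|$. The cube of size $2^j|C|$ that contains $C'$ lies in $L$ and is not split.
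\end{proof}

\subsection{Defining the smooth refinement.}

For a dyadic cube $D\ne R$, put $\sigma_i(D)=1$ if $D$ lies in the upper half of $\up D$ in coordinate $i$, and $\sigma_i(D)=-1$ otherwise.

\begin{definition}[Stencil]
For $0\le k\le d$, the \textbf{stencil} $\Sigma_k(D)$ consists of the cubes
\[
\up D+2|D|\cdot\bigl(\sigma_1(D)a_1,\dots,\sigma_d(D)a_d\bigr)
\]
that lie in $R$, where $a\in\{-1,0,1\}^d$ has at most $k$ entries equal to $-1$. We set $\Sigma_k(R)=\emptyset$.
\end{definition}

For $D\neq R$ the stencil contains $\up D$. It has at most
\[
N_k=\sum_{i=0}^k\binom di2^{d-i}
\]
members. In particular $N_0=2^d$, $N_1=(d+2)2^{d-1}$ and $N_d=3^d$.

\begin{lemma}
\label{lem:stencil}
Let $E\ne R$ and $C=E+|E|o$ be dyadic cubes, where $o\in\{-2,\dots,2\}^d$ has at most $k$ entries of absolute value $2$. Then $\up C\in\Sigma_k(E)$.
\end{lemma}

\begin{proof}
Write $o_i=\sigma_i(E)b_i$. In coordinate $i$, the cube $\up C$ is displaced from $\up E$ by $2|E|\sigma_i(E)\lceil b_i/2\rceil$. The number $\lceil b_i/2\rceil$ lies in $\{-1,0,1\}$ and equals $-1$ only for $b_i=-2$.
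\end{proof}

\begin{lemma}
\label{lem:static}
Let $S$ be the set of split cells of a quadtree $T$, and let $S_k=S\cup\bigcup_{D\in S}\Sigma_k(D)$. Then $S_k$ is the set of split cells of a quadtree $T_k^*$. For $k\ge1$ it is $2$-smooth for $k$-neighbors. The tree $T_0^*$ is $4$-smooth for $d$-neighbors.
\end{lemma}

\begin{proof}
Let $C\in S_k$ with $C\ne R$. By construction $C$ equals or touches a cube $E\in S$ of the same size. Lemma~\ref{lem:stencil} gives $\up C\in\Sigma_0(E)\subseteq S_k$, so $S_k$ defines a quadtree.

Let $k\ge1$ and let $C'$ be a $k$-neighbor of $C$ of the same size. It differs from $C$ by one step in at most $k$ coordinates. Hence $\up{C'}\in\Sigma_k(E)$ by Lemma~\ref{lem:stencil}, and Lemma~\ref{lem:criterion} applies.

Let $k=0$ and let $C'$ be a cube of the same size that touches $C$. Then $\up{C'}\in\Sigma_d(E)$, so $\up{C'}$ equals or touches $\up E\in S$. The parent of $\up{C'}$, if it exists, thus belongs to $\Sigma_0(\up E)$. Lemma~\ref{lem:criterion} applies with $j=2$.
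\end{proof}

\section{Dynamic quadtrees.}
\label{sec:dynamic}

As in~\cite{HKL18}, a user splits and merges cells of a quadtree $T$, starting from the single cell $R$, and we maintain a smooth refinement of $T$.

\subsection{The update algorithm.}

\begin{theorem}
\label{thm:upper}
For $0\le k\le d$, the tree $T_k^*$ can be maintained with at most $N_k$ splits or merges, and in $O(2^dN_k)$ worst-case time, per operation on $T$. It has at most $N_k$ times as many split cells as $T$. In particular, a $2$-smooth refinement for $1$-neighbors can be maintained in $O(d4^d)$ time per operation.
\end{theorem}

\begin{proof}
Splitting $R$ adds only $R$ to $S_k$. Splitting $D\ne R$ adds at most $D$ and $\Sigma_k(D)\setminus\{\up D\}$, that is, at most $N_k$ cubes. Since $S_k$ depends only on $S$, a merge removes at most as many. The size bound follows as well.

Each split cell of $T_k^*$ counts how many of the sets $S$ and $\Sigma_k(D)$, $D\in S$, contain it. It stores its coordinates, and level pointers to the split cells of its size with which it shares a facet. Its children hang in a binary tree of depth $d$, so any child is reached in $O(d)$ time.

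Consider an operation on $D$ and put $E=\up D$; the cases $D=R$ and $E=R$ concern only $D$ and $R$. By Lemma~\ref{lem:stencil}, the cubes of $\Sigma_k(D)$ are children of cubes of $\Sigma_0(E)$. The latter are split both before and after the operation. They form a box that contains $\up E$, so they are connected by level pointers. Thus we reach each cube of $\Sigma_k(D)$ in $O(d^2)$ time.

We adjust the counts of these cubes and of $D$. Cells whose count becomes positive are split, the larger ones first. Cells whose count becomes zero are merged, the smaller ones first. The level pointers of a newly split cell are found through those of its parent. Each cube costs $O(2^d+d^2)=O(2^d)$ time.
\end{proof}

\subsection{A matching lower bound.}

\begin{theorem}
\label{thm:lower}
Let $1\le k\le d$, $j\ge1$ and $\varepsilon>0$. Put $N=N_k$ if $j=1$, and $N=2^d$ if $j\ge2$. There is a sequence of splits on which every algorithm that maintains a refinement that is $2^j$-smooth for $k$-neighbors performs more than $N-\varepsilon$ splits per operation on average.
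\end{theorem}

Some operation therefore needs $N$ splits and creates $2^dN$ cells. So Theorem~\ref{thm:upper} is exactly optimal in the number of splits, and optimal in time up to an absolute constant, for every smoothness and every kind of adjacency.

\begin{proof}
Let $z$ be the center of $R$, and write $[a]_i=z+2^{-i}(a+[0,1)^d)$ for $a\in\Z^d$ and $i\ge1$. For large $m$, split $R,[0]_1,\dots,[0]_{m-1}$ and all dyadic subcubes of $[0]_{m-1}$ of size at least $2^{-m-d}$. These are $m+O_d(1)$ operations. Consider a smooth refinement of the result. Let $e\in\{-1,0,1\}^d$ have at most $k$ nonzero entries. If $i>j$ and $[a+e]_i\subseteq R$, then Lemma~\ref{lem:criterion} (or closure under parents, if $e=0$) gives
\begin{equation}
\label{eq:force}
[a]_i\text{ is split}\quad\Longrightarrow\quad\bigl[\lfloor(a+e)/2^j\rfloor\bigr]_{i-j}\text{ is split}.
\end{equation}

Let $j=1$, and let $a\in\{-1,0,1\}^d$ have at most $k$ entries equal to $1$. There are $N_k$ such vectors. Let $a^+$ be the indicator vector of the entries equal to $1$. The cube $[2^da^+]_{m+d}$ is split. Apply~\eqref{eq:force} $d$ times. In step $h$, take for $e$ the negative of the $h$-th unit vector if $a_h=-1$, and $e=0$ otherwise. This shows that $[a]_m$ is split. Since $\lfloor(a+a^+)/2\rfloor=a$, further steps with $e=a^+$ show that $[a]_i$ is split for all $2\le i\le m$. The refinement has at least $N_k(m-1)$ split cells.

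Let $j\ge2$ and $a\in\{-1,0\}^d$. The same $d$ steps lead from $[0]_{m-1}$ to $[a]_{m-1-dj}$. Counting ancestors, we find at least $2^d(m-1-dj)$ split cells. In both cases let $m\to\infty$.
\end{proof}

\section{Compression.}
\label{sec:compression}

We turn to point sets and prove the following.

\begin{theorem}
\label{thm:points}
Every set $P\subset R$ of $n\ge1$ points is stored by a $2$-smooth $\alpha$-compressed quadtree $T(P)$ that depends only on $P$ and $\alpha$ and has $2^{O(d)}n$ cells. With the rounding operations, $T(P)$ can be maintained explicitly, with pointers between all touching cells of equal size, in $2^{O(d)}n$ space and $2^{O(d)}$ worst-case time per insertion or deletion.
\end{theorem}

Exponential time is necessary, since one split cell has $2^d$ children. We may increase $\alpha$, so we assume that it is a power of two and at least $32$. The hidden dependence of the update time on $\alpha$ is a factor $O(\log^2\alpha)$. Throughout this section sizes belong to $\{1,\frac12,\frac14,\dots\}$.

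\subsection{Defining the tree.}

A \textbf{window} of size $s$ is a cube of size $s$ centered at a point of $s\Z^d$. Let $W_s(x)$ be the one that contains $x$. The \textbf{core} of a window of size $s$ is the concentric cube of size $6s$. Its \textbf{halo} is the smallest box that contains the concentric cube of size $8s$ and has all its facets at odd multiples of $s$. The halo lies in the concentric cube of size $10s$.

The centers of $W_{s/2}(x)$ and $W_s(x)$ lie in $\frac s2\Z^d$ and are at distance at most $3s/4$, hence at most $s/2$. As $s/2+5s/2=3s$, induction gives
\begin{equation}
\label{eq:nest}
\halo(W_{s'}(x))\subseteq\core(W_s(x))\qquad\text{for all }s'<s.
\end{equation}

A window of size $s$ is \textbf{occupied} if it contains a point of $P$. An occupied window is \textbf{crowded} if $s=1$ or its center is within distance $8s$ of the center of another occupied window of size $s$ (compare the crowded boxes of~\cite{BEG94}). The other occupied windows are \textbf{lonely}. The core of a lonely window is disjoint from the halo of every other occupied window of its size.

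Two windows are \textbf{linked} if they intersect and their sizes differ by a factor of $2$. A \textbf{run} is a connected component of the lonely windows under this relation.

\begin{lemma}
\label{lem:runs}
The windows of a run have distinct consecutive sizes and contain the same subset $Q$ of $P$. If the run has a smallest window, of size $2t$, then $W_t(x)$ is crowded for all $x\in Q$.
\end{lemma}

\begin{proof}
Let $W$ be lonely of size $s$, let $Q=W\cap P$, and let $s'\in\{s/2,2s\}$. The points of $P\setminus Q$ are more than $8s$ away from $Q$, so none lies in a window linked to $W$. Hence the occupied windows of size $s'$ linked to $W$ are exactly the $W_{s'}(x)$ with $x\in Q$. Their centers are within $3s'$ of each other. So either all of them are crowded, or there is only one, it is lonely, and it contains exactly $Q$.
\end{proof}

A run is \textbf{short} if it has fewer than $\log_2\alpha$ windows. A window is \textbf{active} if it is crowded or belongs to a short run.

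\begin{definition}[The tree $T(P)$]
\label{def:TP}
A dyadic cube is \emph{split} if it lies in the core of an active window of its own size. The cells of $T(P)$ are $R$, the orthants of split cubes, and the dyadic cubes that lie in the halo of an active window of their own size. They form a tree under inclusion.
\end{definition}

Assume $P\ne\emptyset$, so that $R$ is split. Note that
\begin{equation}
\label{eq:near}
\text{every point of a split cell $C$ is within distance $4|C|$ of $P$.}
\end{equation}

\begin{lemma}
\label{lem:structure}
$T(P)$ is a $2$-smooth $\alpha$-compressed quadtree that stores $P$. Moreover:
\begin{itemize}
\item[(a)] For $x\in P$, the dyadic cube of size $s$ containing $x$ is split if and only if $W_s(x)$ is active.
\item[(b)] Each child of a compressed cell is split or is a leaf without a point.
\item[(c)] For distinct $x,y\in P$, some split cell of size at most $\|x-y\|$ contains $x$.
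\end{itemize}
\end{lemma}

\begin{proof}
(a) The cube lies in $\core(W_s(x))$. If it also lies in the core of another active window of size $s$, then $W_s(x)$ is crowded.

(b) Let $C$ be a cell of size $s$ that is not split and has children. We prove (b) together with the requirements of Definition~\ref{def:compression}.

Every cell $G\subsetneq C$ lies in the halo of an active window $Y$ with $|G|\le|Y|<s$. Choose $x\in Y\cap P$. By~\eqref{eq:nest}, $C$ meets the core of $W=W_s(x)$, and therefore lies in it. As $C$ is not split, $W$ is lonely and its run is not short. No other occupied window of size $s$ has a halo that meets $C$. So $W$ does not depend on $G$, $Y$ or $x$, and the set $Q=W\cap P$ contains $C\cap P$.

The active window $Y$ contains $x\in Q$ but is not in the run of $W$. Hence the run has a smallest window, say of size $2t$, and $|Y|\le t$. All windows $W_t(y)$ with $y\in Q$ are active by Lemma~\ref{lem:runs}, and $G\subseteq\halo(W_t(x))$ by~\eqref{eq:nest}. Thus the children of $C$ are exactly the cubes of size $t$ in $C$ that lie in the halos of these windows. The centers of these windows are within $t$ of the center of the smallest window of the run, so the children fit in a cube of size $12t$.

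If $|G|<t$, then either $G$ is an orthant of a split cube of size $t$, or we can choose $|Y|<t$, and then $G\subseteq\core(W_t(x))$. In both cases the child of $C$ containing $G$ is split. So the children that are not split are leaves. By (a), every point of $C\cap P$ lies in a split child.

It remains to bound $t$. The cell $C$ is not $R$ and is not in the halo of an active window of size $s$. So it lies in the core of an active window of size $2s$. It also lies in $\core(W_{2s}(x))$ by~\eqref{eq:nest}. Hence $W_{2s}(x)$ is that active window or is crowded, and $W$ is the largest window of its run. The run is not short, so $t\le s/\alpha$ and $12t\le s/2$.

(c) Choose $s$ with $s\le\|x-y\|<2s$. The windows $W_s(x)$ and $W_s(y)$ are distinct and crowded, and (a) applies. In particular no leaf contains two points.

Condition (S1) holds because a halo extends at least one cube beyond its core. For (S2), let $C$ be a cell and $C'$ a touching dyadic cube of the same size. It suffices to show that $\up{C'}$ contains a cell, for then every larger dyadic cube containing $C'$ is split in the expansion. If $C$ is an orthant of a split cube, then $\up{C'}$ is a cell by (S1). Otherwise $C$ lies in the halo of an active window of size $|C|$. The facets of this halo are at odd multiples of $|C|$, so an orthant of $\up{C'}$ lies in the halo.
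\end{proof}

\subsection{The effect of one point.}

Let $P^-\ne\emptyset$, $P^+=P^-\cup\{p\}$ and $r=\dist(p,P^-)>0$. Let $A_0$ be a dyadic cube with
\begin{equation}
\label{eq:A0}
p\in A_0\qquad\text{and}\qquad r\le|A_0|\le32r.
\end{equation}
A size $s$ is \textbf{critical} if $2^{-10}|A_0|\le s\le|A_0|$, or if $s=|A_0\vee A'|$ for a dyadic $1$-neighbor $A'$ of $A_0$ of the same size. There are at most $2d+11$ critical sizes. Let $\mathcal D$ consist, for each critical $s$, of the windows of size $s$ centered within $8s$ of the center of $W_s(p)$.

For each of the two sets $P^\pm$, let $L^\pm$ consist of its crowded windows in $\mathcal D$ and the windows of those short runs that contain, or are linked to, a window of $\mathcal D$. Then $|L^\pm|\le2^{O(d)}\log\alpha$. Call a window \textbf{private} if it contains $p$ and no point of $P^-$.

\begin{lemma}
\label{lem:local}
Every private window that is active for $P^+$ has critical size. The active windows of $P^-$ outside $L^-$ are exactly the active windows of $P^+$ outside $L^+$.
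\end{lemma}

\begin{proof}
Let $q\in P^-$ be nearest to $p$, and suppose that $W_s(p)$ is private with $s>|A_0|$. Then for some $i$ an odd multiple $h$ of $s/2$ satisfies $\min\{p_i,q_i\}<h\le\max\{p_i,q_i\}$. Now $h$ is a multiple of $|A_0|$ and $|p_i-q_i|\le|A_0|$, so $A_0$ has a facet on the hyperplane $x_i=h$. The join of $A_0$ and its neighbor across this facet is bisected by the hyperplane, and so has size $s$. Thus $s$ is critical.

Call $W_s(p)$ \emph{tiny} if $s<2^{-10}|A_0|$. Then $r>32s$. The tiny windows are therefore private and lonely for $P^+$, and they belong to one infinite run. They make no other window crowded, and none is linked to a window occupied by $P^-$. Every other private window has critical size, which proves the first claim.

It follows that a window whose state (unoccupied, lonely or crowded) differs for $P^-$ and $P^+$ is tiny or lies in $\mathcal D$. So the crowded windows outside $\mathcal D$ agree. No short run of either set contains or is linked to a tiny window. If it also neither contains nor is linked to a window of $\mathcal D$, then its windows and all windows linked to them have the same state for both sets, and it is a run of both.
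\end{proof}

Thus $T(P^-)$ and $T(P^+)$ differ in $2^{O(d)}$ cells. Adding the points one at a time proves the size bound of Theorem~\ref{thm:points}. Two tasks remain: to reach the critical sizes, which may be far above the finger, and to decide which windows are occupied there.

\subsection{Navigating the tree.}

Every cell has pointers to its parent and children, and \textbf{level pointers} to the touching cells of its size. We also store the \textbf{skeleton}: the tree, under inclusion, of all cells and all joins of two cells. A node of the skeleton that is not a cell is a join of two children of a compressed cell. There are fewer than $12^d$ such nodes for each compressed cell.

Suppose that a dyadic cube $A$ has a facet on a hyperplane $H$ that cuts $R$. Let $J(A,H)$ be the join of $A$ and its mirror image in $H$. This is the unique dyadic cube that contains $A$ and is bisected by $H$. If $C$ is split, then $J(C,H)$ is a skeleton node by (S1), and $C$ stores a \textbf{facet pointer} to it.

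For a dyadic cube $A$, let $\overline A$ be the smallest cell containing $A$. A \textbf{cursor} on $A$ consists of the coordinates of $A$ and a pointer to $\overline A$.

\begin{lemma}
\label{lem:cursor}
In $2^{O(d)}$ time a cursor on $A$ can be moved to $\up A$, to an orthant of $A$, to a touching dyadic cube $A'$ of the same size, or to a cube $J(A,H)$. In the third case, $\overline{A'}$ is reached from $\overline A$ by $O(1)$ parent, child and level pointers.
\end{lemma}

\begin{proof}
In the first two cases the new cell is $\overline A$, its parent or one of its children.

For the third, let $E'$ be the smallest split cell containing $A'$. By Lemma~\ref{lem:structure}(b), at most two smaller cells contain $A'$. The dyadic cube $E$ of size $|E'|$ containing $A$ equals or touches $E'$, so it is a cell. By (S1), each split cell $G$ with $A\subseteq G\subsetneq E$ yields a cell of size $|G|$ containing $A'$. Hence there are at most two such $G$. No compressed cell has a compressed child, so $E$ is $O(1)$ generations above $\overline A$. We try all paths that go up $O(1)$ steps, follow at most one level pointer and go down at most two steps. The smallest cell found that contains $A'$ is $\overline{A'}$.

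For the fourth, let $E$ be the smallest split cell containing $A$; it is at most two generations above $\overline A$. If $E$ has a facet on $H$, then $J(A,H)=J(E,H)$. We follow the facet pointer and climb the skeleton to the first cell. Otherwise $A\subseteq J(A,H)\subseteq E$, and the required cell lies between $\overline A$ and $E$.
\end{proof}

\begin{lemma}
\label{lem:start}
When $p$ is inserted into $P^-$ or deleted from $P^+$, a cursor on a cube $A_0$ satisfying~\eqref{eq:A0} can be found in the current tree in $2^{O(d)}$ time.
\end{lemma}

\begin{proof}
\emph{Deletion.} The parent of the leaf of $p$ is split; let $s$ be its size. Then $s\le r$ by Lemma~\ref{lem:structure}(c). By Lemma~\ref{lem:structure}(a), $W_s(p)$ is the smallest active window containing $p$. It is crowded by Lemma~\ref{lem:runs}, so $r<9s$. Take $|A_0|=\min\{1,16s\}$.

\emph{Insertion.} Explore all cells within a sufficiently large absolute constant number of parent, child and level pointers from the finger. Let $\tilde r$ be the minimum of $\|p-x\|$ over the points $x$ in explored leaves, and of $\dist(p,G)+4|G|$ over the explored split cells $G$. By~\eqref{eq:near}, $\tilde r\ge r$.

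We claim that $\tilde r\le9r$. Let $q\in P^-$ be nearest to $p$, and let $A\ni p$ and $A'\ni q$ be the dyadic cubes with size in $(r,2r]$. They are equal or touch. By~\eqref{eq:near}, split cells containing $p$ have size at least $r/4$, so $\overline A$ is $O(1)$ generations above the finger. By Lemma~\ref{lem:cursor}, the cell $\overline{A'}$ and its children are explored. Now $\overline{A'}$ is the leaf of $q$, or is split and equal to $A'$, or has a split child inside $A'$ that contains $q$. In each case $\tilde r\le r+8r$.

Let $A_0$ be the smallest dyadic cube containing $p$ of size at least $\min\{1,\tilde r\}$. Then $r\le|A_0|\le18r$, and as before $\overline{A_0}$ is $O(1)$ generations above the finger.
\end{proof}

\subsection{Testing windows.}

We cannot store the number of points in each window, since one update changes too many of these numbers. Instead we record where the path from the root to a point leaves the boundary of a window.

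The \textbf{tokens} are the points of $P$ and the active windows. A point is \textbf{attached} to its leaf, and an active window to the cells of its own size that it meets. For a split cell $C$ with a facet pointer to $J=J(C,H)$, let $O$ be the orthant of $J$ containing $C$, and let $W(C,H)$ be the window of size $|J|$ containing $O$. The pair $(C,H)$ \textbf{votes} for $O$ if some token contained in $W(C,H)$ is attached to a child or grandchild of $C$. Each split cell stores its votes, and each skeleton node stores the number of votes for each of its orthants.

During a deletion we will withdraw tokens while leaving the tree unchanged. Withdrawing one token affects the votes of $2^{O(d)}$ cells, and we recompute these at once. The next lemma allows for this. Its hypothesis holds for $P'=P$ if nothing has been withdrawn.

\begin{lemma}
\label{lem:test}
Let $P'\subseteq P$ and let $W$ be a window of size $s$. Suppose that no token meeting $P'$ has been withdrawn, and that every remaining token that is a point or has size less than $s$ meets $P'$. Then $W$ meets $P'$ if and only if some dyadic cube $A$ of size $s$ that meets $W$ satisfies one of the following.
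\begin{itemize}
\item[(i)] A token properly contained in $W$ is attached to $\overline A$ or to a child or grandchild of $\overline A$.
\item[(ii)] $A$ is a skeleton node and its orthant $A\cap W$ has a vote.
\end{itemize}
Given a cursor on one such cube $A$, this can be decided in $2^{O(d)}$ time.
\end{lemma}

\begin{proof}
Either condition gives a token properly contained in $W$, and that token meets $P'$.

Conversely, let $x\in W\cap P'$, and let $A$ be the dyadic cube of size $s$ containing $x$. Let $C_1\supset\dots\supset C_m$ be the split cells of size less than $s$ that contain $x$, where $m\ge0$, and let $C_{m+1}$ be the leaf of $x$. Put $\tau_i=W_{|C_i|}(x)$ for $i\le m$, and $\tau_{m+1}=x$. By Lemma~\ref{lem:structure}(a), $\tau_i$ is a token attached to $C_i$. By Lemma~\ref{lem:structure}(b), $C_1$ is at most two generations below $\overline A$, and $C_{i+1}$ is a child or grandchild of $C_i$.

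If $\tau_1$ lies in $W$, then (i) holds. Otherwise there is an $i$ such that $\tau_{i+1}$ lies in $W$ and $\tau_i$ does not. Since $|C_i|\le s/2$, the window $W$ is a union of grid cubes of size $|C_i|$, and $C_i$ is one of them. The window $\tau_i$ is centered at a corner of $C_i$ and is not contained in $W$, so this corner is on the boundary of $W$. Hence $C_i$ has a facet on a hyperplane $H$ that bounds $W$. This hyperplane bisects $A$. So $J(C_i,H)=A$ and $W(C_i,H)=W$, and $(C_i,H)$ votes for $A\cap W$.

The time bound follows from Lemma~\ref{lem:cursor}; the node $A$, if it exists, is found by descending the skeleton from $\overline A$.
\end{proof}

\subsection{Dynamically maintaining $T(P)$.}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
It remains to give the update algorithm. If $P^-=\emptyset$ we build the new tree directly. Otherwise we proceed in five steps. The first four leave the tree itself unchanged.

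\emph{Step 1: reach the critical sizes.} Find $A_0$ by Lemma~\ref{lem:start}. For each critical $s$, the dyadic cube of size $s$ containing $p$ is within ten orthant moves of $A_0$ or is a cube $J(A_0,H)$. Lemma~\ref{lem:cursor} gives cursors on these cubes, and then on the $2^{O(d)}$ cubes of the same size within any constant number of steps.

\emph{Step 2: prepare the test for $P^-$.} For an insertion there is nothing to do. For a deletion, withdraw the token $p$ and process the critical sizes $s$ in increasing order. If $W_s(p)$ is a token, test whether it meets $P^-$, and withdraw it if not. By Lemma~\ref{lem:local} and induction, all smaller private tokens have already been withdrawn, so Lemma~\ref{lem:test} applies with $P'=P^-$. After this step it applies to all sizes. A window meets $P^+$ exactly if it meets $P^-$ or contains $p$. We can thus find the state of a window for both sets in $2^{O(d)}$ time, given a cursor on a cube of its size that meets it. Windows that miss $R$ are unoccupied.

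\emph{Step 3: compute $L^-$ and $L^+$.} For both sets, find the states of the windows in $\mathcal D$ and of those linked to them. From each lonely one, follow its run for at most $\log_2\alpha$ links in both directions, moving the cursor along. By Lemma~\ref{lem:local}, the windows that become or cease to be active are those in the symmetric difference of $L^-$ and $L^+$.

\emph{Step 4: list the changes.} For each of these windows take the dyadic cubes of its size in its halo, and their orthants. Call the resulting set $\Delta$. Only cubes of $\Delta$ can become or cease to be cells, or split. By Definition~\ref{def:TP}, the new status of a cube depends on $2^{O(d)}$ nearby windows of its own and of twice its size. We read their activity from the tokens and the lists $L^\pm$. For each $A\in\Delta$ we also compute cursors on $A$, on the touching cubes of its size, and on the cubes $J(A,H)$.

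\emph{Step 5: apply the changes.} Insert each new cell $A$ into the skeleton by descending from the old cell $\overline A$. The descent passes only nodes added in this update and joins of old children of $\overline A$, and it creates at most one further join. The level pointers of new cells and the facet pointers of newly split cells are found by the same kind of descent from the cursors of Step 4.

Next, move the points. A point other than $p$ changes its leaf only if that leaf disappears or gains a child. Its old and new leaves are nested, and all cells strictly between them belong to $\Delta$. The same holds for an inserted point, with the finger in place of the old leaf.

Now discard the cells that disappear, contract the skeleton nodes that are no longer cells or joins, and reset the parent and child pointers around the cubes of $\Delta$. A node that belongs to both the old and the new skeleton keeps its record. Hence the facet pointers of all cells that remain split stay valid.

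Finally, update the tokens. The votes of a cell can change only if it belongs to $\Delta$, or if one of its old or new children or grandchildren belongs to $\Delta$ or gains or loses a token. For these cells we subtract the stored votes and add the new ones, before releasing any record.

Each step handles $2^{O(d)}\log\alpha$ objects and spends at most $2^{O(d)}\log\alpha$ time on each. Every cell and skeleton node takes $2^{O(d)}$ space.
\end{proof}

\section{Alignment.}
\label{sec:alignment}

We now take away the rounding operations. The model is the real RAM with $+,-,\times,\div$ and comparisons, in which reals cannot be converted to integers or addresses, and one step writes at most one field. Cells need not be dyadic. The algorithm may choose and change the root and all compressed children, subject only to Definition~\ref{def:compression}. The dimension $d\ge1$ is fixed.

\begin{theorem}
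\label{thm:align}
For every deterministic real RAM algorithm that explicitly maintains an $\alpha$-compressed quadtree of a point set, there is a sequence of at most $n$ insertions, given with fingers, one of which takes $\Omega(\sqrt n)$ time.
\end{theorem}

The proof builds clusters that are too large to be realigned in one update, and so far apart that the algorithm cannot have aligned them in advance. It then fills the space between them. The next lemma forces a long chain of splits; a similar device is used in~\cite[Section~2]{BCHR26}.

For a point $z$, let $G(z,s)=z+\frac s8\{-8,\dots,8\}^d$. If $a/b$ is a power of two, the \textbf{tower} $G(z;a,b)$ is the union of the sets $G(z,s)$ for $s=a,a/2,\dots,b$. It has $O(1+\log(a/b))$ points, and $z$ is one of them.

\begin{lemma}
\label{lem:tower}
Let a compressed quadtree store a superset of $G(z;a,b)$. Then every cell that contains $z$ and has size in $[b,a]$ is split, and each of its orthants contains a point. Some cell containing $z$ has size in $(a/24,a]$.
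\end{lemma}

\begin{proof}
Let $C\ni z$ have size in $[b,a]$, and choose a size $s$ of the tower with $s/2<|C|\le s$. Every subcube of $C$ of size $|C|/4$ contains a point of $G(z,s)$. So $C$ is not a leaf. It is not compressed either, since its children would miss such a subcube.

The root is larger than $a$. Let $C$ be the smallest cell containing $z$ that is larger than $a$. It contains two points of $G(z,a)$ at distance at least $a/2$. So it has children, and these have size more than $a/2$ if $C$ is split, and more than $a/24$ if $C$ is compressed. The child containing $z$ has size at most $a$.
\end{proof}

Suppose $a/b=2^m$ with $m\ge5$. By the lemma, the cells containing $z$ with size in $[b,a]$ form a \textbf{chain} of at least $m-4$ cells, each an orthant of the previous one. The last has size in $[b,2b)$. Let $\Lambda(z)$ be the grid formed by the translates of this last cell by integer multiples of its size. Any single cell of the chain determines $\Lambda(z)$: subdivide it until the size lies in $[b,2b)$.

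\begin{lemma}
\label{lem:rigid}
An insertion that takes fewer than $m-4$ steps does not change $\Lambda(z)$.
\end{lemma}

\begin{proof}
For each cell $C$ of the chain, choose an orthant $O$ that does not contain $z$, and a stored point $y\in O$. Consider the leaf pointer of $y$, the parent pointers of the cells from this leaf up to $O$, and the coordinates of $C$. The chosen orthants are disjoint, so these sets of fields are disjoint. One of them is not written during the insertion. The corresponding cube $C$ is then still a cell, and it determines the same grid as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:align}]
Suppose that each of the first $n$ insertions always takes at most $u$ steps, where $1\le u\le\sqrt n$ and $n$ is large. Put $m=u+5$ and $b=2^{-\ell-m}$ for an integer $\ell\ge4$. For a parameter $x\in[\frac14,\frac34]$, let $z_0,\dots,z_4$ be the points $0,x,1,1+x,2$ on the first coordinate axis.

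In the first phase we insert the five disjoint towers $G(z_i;2^{-\ell},b)$, in an order that does not depend on $x$. This takes $O(u)$ insertions. In the second phase we complete them to the towers $G(z_i;64,b)$. There are $O(\ell+u)$ insertions in total, so we can take $\ell=\Theta(n)$. (If the root is prescribed, scale the construction to fit in it.)

After the second phase, Lemma~\ref{lem:tower} gives a cell containing $z_2$ with size in $(2,64]$. This cell contains $z_0,z_1,z_2$ or $z_2,z_3,z_4$. It belongs to the chains of all three of these points, so their grids $\Lambda(z_i)$ coincide. By Lemma~\ref{lem:rigid}, the grids already coincided at the end of the first phase.

At that time the memory therefore held three cells of one grid, of a size $\delta<2b$, containing the three points. Let $o,o',o''$ be the first coordinates of their lower corners. Then $o'-o$ and $o''-o$ are integer multiples of $\delta$, within $\delta$ of $x$ and of $1$ respectively. Hence
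\begin{equation}
\label{eq:ratio}
\varphi=\frac{o'-o}{o''-o}\quad\text{is rational, and}\quad|\varphi-x|\le4\delta\le2^{-\ell}.
\end{equation}

The first phase takes $O(u^2)$ steps. Its execution is determined by the outcomes of $O(u^2)$ comparisons and by the $O(u)$ fingers, each of which is one of $O(u^2)$ records. So there are $2^{O(u^2)}$ executions as $x$ varies. Within one execution, every stored number is a fixed rational function of $x$. Consequently $\varphi$ is the value at $x$ of one of $2^{O(u^2)}$ rational functions.

A nonconstant rational function takes rational values at only countably many $x$. By~\eqref{eq:ratio}, all but countably many $x\in[\frac14,\frac34]$ are thus within $2^{-\ell}$ of one of $2^{O(u^2)}$ constants. This forces $\ell=O(u^2)$, and so $u=\Omega(\sqrt n)$.
\end{proof}

Leaf and parent pointers are used only in Lemma~\ref{lem:rigid}. Without them, the same proof shows that some insertion takes $\Omega(\sqrt n)$ time or removes $\Omega(\sqrt n)$ cubes from the set of cells. The theorem does not exclude amortized bounds, or representations that switch to a whole new copy of a component through an indirection. It also does not apply to the trees of~\cite{BCHR26}, which do not satisfy Definition~\ref{def:compression}.

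\section{Applications.}
\label{sec:applications}

\subsubsection*{Neighbor access.}

The applications discussed in~\cite{HKL18} need to find, for a given cell, the smallest adjacent cells of at least its size. In $T(P)$ each direction costs one cursor move (Lemma~\ref{lem:cursor}), also between different components. We can moreover list \emph{all} leaves that touch a leaf $L$. By (S2) each of them has size at least $|L|/2$, and so contains one of the at most $4^d-2^d$ dyadic cubes of that size that touch $L$. Cursors on these cubes give the list in $2^{O(d)}$ worst-case time.

\subsubsection*{Point location.}

When no finger is supplied, one can be computed. Every cell is an interval of the depth-first order of space (the Z-order), in which comparisons take constant time with the rounding operations when $d$ is fixed~\cite{H11}. Store the endpoints of these intervals in a search tree with logarithmic search time and constant worst-case update time at a known position~\cite{BLMTT03}. The endpoints of a new cell are adjacent to endpoints of its parent, its siblings or its children, so the bounds of Theorem~\ref{thm:points} are unaffected. The endpoint preceding a query point belongs to the smallest cell containing that point or to one of its children. For fixed $d$, a finger is therefore found in $O(\log n)$ time.

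\begin{thebibliography}{99}
\small

\bibitem{BY17}
H.~Bennett and C.~Yap.
Amortized analysis of smooth quadtrees in all dimensions.
\emph{Computational Geometry}, 63:20--39, 2017.

\bibitem{BCHR26}
S.~de Berg, J.~Conradi, I.~van der Hoog and E.~Rotenberg.
Dynamic quadtrees and the Real-RAM.
arXiv:2611.41285, 2026.

\bibitem{BEG94}
M.~Bern, D.~Eppstein and J.~Gilbert.
Provably good mesh generation.
\emph{Journal of Computer and System Sciences}, 48(3):384--409, 1994.

\bibitem{BLMTT03}
G.~S.~Brodal, G.~Lagogiannis, C.~Makris, A.~Tsakalidis and K.~Tsichlas.
Optimal finger search trees in the pointer machine.
\emph{Journal of Computer and System Sciences}, 67(2):381--418, 2003.

\bibitem{EGS08}
D.~Eppstein, M.~T.~Goodrich and J.~Z.~Sun.
Skip quadtrees: dynamic data structures for multidimensional point sets.
\emph{International Journal of Computational Geometry and Applications}, 18:131--160, 2008.

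\bibitem{H11}
S.~Har-Peled.
\emph{Geometric Approximation Algorithms}.
American Mathematical Society, 2011.

\bibitem{H22}
I.~van der Hoog.
PhD thesis, Utrecht University, 2022. Cited after~\cite{BCHR26}.

\bibitem{HKL18}
I.~van der Hoog, E.~Khramtcova and M.~L\"offler.
Dynamic smooth compressed quadtrees.
In \emph{Proc.\ 34th Symposium on Computational Geometry}, LIPIcs 99, 45:1--45:15, 2018.
Full version: arXiv:1712.05591.

\bibitem{LSS13}
M.~L\"offler, J.~A.~Simons and D.~Strash.
Dynamic planar point location with sub-logarithmic local updates.
In \emph{Proc.\ 13th Algorithms and Data Structures Symposium}, 2013.
Full version: arXiv:1204.4714.

\bibitem{M95}
D.~Moore.
The cost of balancing generalized quadtrees.
In \emph{Proc.\ 3rd ACM Symposium on Solid Modeling and Applications}, 305--312, 1995.

\bibitem{SSB08}
H.~Sundar, R.~S.~Sampath and G.~Biros.
Bottom-up construction and 2:1 balance refinement of linear octrees in parallel.
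\emph{SIAM Journal on Scientific Computing}, 30(5):2675--2708, 2008.

\end{thebibliography}

\end{document}
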